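# The fractional Calderón problem with boundary data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove global uniqueness in the fractional Calderón problem when sources and measurements both lie on the boundary and no exterior data are used. The boundary must contain a nowhere analytic patch, which is true for a generic smooth domain, and the operator must be unperturbed near that patch. Data on arbitrarily small, possibly disjoint, parts of the patch then determine rough potentials and nonlocal perturbations of $(-\Delta)^s$. They also determine the metric and the potential in $(-\Delta_g+V)^s$. One measurement determines a continuous potential. The key is a unique continuation theorem from boundary Cauchy data, which is false in the ball. We prove it by turning a counterexample into a solution of the thin obstacle problem.

## 1. Introduction

Let $n\ge2$, $0<s<1$ and $P_0=(-\Delta)^s$. Let $\Omega\subset\mathbb R^n$ be a bounded domain with connected $C^\infty$ boundary, and put $\Omega_e=\mathbb R^n\setminus\overline\Omega$. Let $d\in C^\infty(\overline\Omega)$ be positive in $\Omega$ and equal to the distance to $\partial\Omega$ near $\partial\Omega$.

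The space $\widetilde H^s(\Omega)$ is the closure of $C_c^\infty(\Omega)$ in $H^s(\mathbb R^n)$, and $H^{-s}(\Omega)$ is its dual. All functions are real, and functions on $\Omega$ are extended by zero.

### Previous results

Ghosh, Salo and Uhlmann [GSU] showed that the potential in $P_0+q$ is determined by sources and measurements on open subsets of $\Omega_e$. One such measurement suffices [GRSU]. Bhattacharyya, Ghosh and Uhlmann [BGU] recovered both coefficients of

$$P_0+(-\Delta)_\Omega^{\sigma/2}\,b\,(-\Delta)_\Omega^{\sigma/2}+q,\qquad 0<\sigma<s,\tag{1}$$

where $(-\Delta)^{\sigma/2}_\Omega$ is the regional fractional Laplacian. Later work recovered smooth metrics [FGKRSU], bounded fractional conductivities [UZ], and a metric together with a potential on closed manifolds [FKU2]. All these results use data on $n$-dimensional open sets.

Calderón's question concerns data on the boundary, and it has an exact fractional counterpart. Following Grubb [G1, G2] and Abatangelo [A], one solves

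$$Pu=0\ \text{ in }\Omega,\qquad u=0\ \text{ in }\Omega_e,\qquad (d^{1-s}u)|_{\partial\Omega}=f,\tag{2}$$

and measures

$$\Lambda_Pf=\partial_\nu(d^{1-s}u)|_{\partial\Omega},$$

where $\nu$ is the inner normal. For $s=1$ this is the classical Dirichlet-to-Neumann map, up to sign.

Much less is known about this problem. Ghosh [Gh] moved the measurements to the boundary but kept exterior sources. The first results with both on the boundary are due to Gimperlein and Goffeng [GG]. They proved that for $P=(-\Delta_g+V)^s$ the map $\Lambda_P$ determines the boundary Taylor series of $V$, and hence determines analytic $V$. To my knowledge, no global uniqueness theorem for non-analytic coefficients was known in any domain.

### New results

Our geometric hypothesis is the following.

> **(H)** $U\subset\mathbb R^n$ is open, and $\Gamma=U\cap\partial\Omega$ is nonempty and *nowhere analytic*: no nonempty open part of $\Gamma$ is a real-analytic hypersurface.

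The set $U$ may be arbitrarily small, and (H) is generic. Indeed, the smooth graph functions satisfying $|\partial^\alpha\varphi|\le M^{|\alpha|+1}\alpha!$ on a fixed ball form a closed nowhere dense set. By Baire's theorem, a generic smooth boundary is nowhere analytic. An explicit patch is $x_n=\sum_{j\ge1} e^{-2^{j/2}}\cos(2^jx_1)$.

Fix nonempty open sets $\Gamma_1,\Gamma_2\subset\Gamma$, possibly disjoint. We say that $P_1$ and $P_2$ *have the same boundary data* if

$$\Lambda_{P_1}f=\Lambda_{P_2}f\ \text{ on }\Gamma_2\quad\text{for all }f\in C_c^\infty(\Gamma_1).$$

Section 4 constructs these maps for the operators below.

**Theorem A (lower order and nonlocal perturbations).** Assume (H). Let $0<\sigma\le s$, $D=(-\Delta)_\Omega^{\sigma/2}$, and
$$P_j=P_0+Db_jD+K_j,\qquad j=1,2.$$
Here $b_j\in L^\infty(\Omega)$ has compact support, and $K_j:\widetilde H^s(\Omega)\to H^{-s}(\Omega)$ is any bounded symmetric operator whose values vanish in $\Omega\cap U$. Assume that $P_j:\widetilde H^s(\Omega)\to H^{-s}(\Omega)$ is invertible.

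1. If $P_1$ and $P_2$ have the same boundary data, then $b_1=b_2$ and $K_1=K_2$.
2. Let $P_j=P_0+q_j$, where $q_j\in L^\infty(\Omega)$ vanishes in $\Omega\cap U$. Suppose that $\Lambda_{P_1}f=\Lambda_{P_2}f$ on $\Gamma_2$ for **one** nonzero $f\in C_c^\infty(\Gamma)$. If $q_1-q_2$ is continuous, or if $q_1\ge0$ and $f\ge0$, then $q_1=q_2$.

Part 1 includes the operator (1), and all potentials in $L^{n/(2s)}(\Omega)$ that vanish in $U$. In part 2, one function of $n-1$ variables determines a function of $n$ variables.

**Theorem B (metric and potential).** Assume (H). Let $g_j$ be smooth Riemannian metrics on $\mathbb R^n$, Euclidean outside a compact subset of $\Omega$, and let $0\le V_j\in C_c^\infty(\Omega)$. Suppose that the operators $(-\Delta_{g_j}+V_j)^s$, $j=1,2$, have the same boundary data. Then there is a diffeomorphism $\Phi$ of $\overline\Omega$, fixing $\partial\Omega$ pointwise, such that
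$$g_1=\Phi^*g_2,\qquad V_1=V_2\circ\Phi.$$
In particular, if $g_1=g_2$ then $V_1=V_2$.

This solves the problem of [GG] for compactly supported coefficients in generic domains, and it recovers the metric as well.

Both theorems rest on the next result. Write $\gamma w=(w/d^s)|_\Gamma$.

**Theorem C (unique continuation from the boundary).** Assume (H). Let $w\in\widetilde H^s(\Omega)$ satisfy $P_0w=a$ in $\Omega\cap U$, where $a$ is real analytic in $U$. If $\gamma w=0$ on $\Gamma$, then $w=0$ and $P_0w=a$ in a neighbourhood of $\Gamma$ in $\mathbb R^n$. If moreover $a=0$, then $w\equiv0$.

Hypothesis (H) cannot simply be dropped: Theorem C and both parts of Theorem A fail in the ball (Section 7). I do not settle whether the full map $\Lambda_P$ determines a potential or a metric when (H) fails, or when the coefficients are unknown near the whole boundary.

The principle that an overdetermined problem forces a boundary to be analytic is familiar from the Pompeiu problem [W] and from non-scattering [CV, SS]. Here the free boundary input is the theorem of Koch, Rüland and Shi [KRS]. Our function $w$ has no sign and may vanish to any order, so the work lies in reaching the setting of that theorem.

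## 2. Known results used

Let $G_0:H^{-s}(\Omega)\to\widetilde H^s(\Omega)$ be the inverse of $P_0$.

**(F1) Large solutions** [A, G1, G2]. We have $G_0C^\infty(\overline\Omega)=d^sC^\infty(\overline\Omega)$. For $f\in C^\infty(\partial\Omega)$, problem (2) with $P=P_0$ has a unique solution $u_f^0\in d^{s-1}C^\infty(\overline\Omega)$. There is a constant $\kappa=\kappa(s)>0$ such that

$$\int_\Omega F\,u_f^0=\kappa\int_{\partial\Omega}f\,\frac{G_0F}{d^s},\qquad F\in C^\infty(\overline\Omega).\tag{3}$$

**(F2) Local boundary regularity** [AR]. If $w\in\widetilde H^s(\Omega)$ and $P_0w|_\Omega$ is smooth on $\overline\Omega\cap U$, then $w/d^s$ is smooth on $\overline\Omega\cap U$.

The cited result concerns bounded $w$, and the general case reduces to it. Subtract $G_0$ of a smooth function so that $P_0w=0$ in $\Omega\cap B$, for a small ball $B$. By the maximum principle, $|w|$ is dominated by the $s$-harmonic extension of $|w|$ from $\mathbb R^n\setminus B$ into $B$. So $w$ is locally bounded in $B$. Cutting $w$ off changes $P_0w$ by a function that is smooth near the centre of $B$.

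**(F3) Analyticity and unique continuation.** Let $0<t<1$, and let $u$ be a compactly supported distribution.

- Off the support of $u$ we have $(-\Delta)^tu=-c_{n,t}\,|\cdot|^{-n-2t}*u$ with $c_{n,t}>0$, and this function is analytic there.
- If $(-\Delta)^tu$ is analytic on an open set, so is $u$. This is the usual analytic hypoellipticity, since the fundamental solution $c|x|^{2t-n}$ is analytic off the origin.
- If $u=(-\Delta)^tu=0$ on a nonempty open set, then $u\equiv0$ [GSU, Theorem 1.2].

**(F4) The extension** [CS]. Put $\beta=1-2s$. Let $\mathcal E_sv(x,y)$ be the convolution of $v$ with the probability kernel $c\,y^{2s}(|x|^2+y^2)^{-n/2-s}$. Then $W=\mathcal E_sv$ solves

$$\operatorname{div}(y^\beta\nabla W)=0,\qquad y>0,\tag{4}$$

and $-c_sy^\beta\partial_yW=\mathcal E_{1-s}(P_0v)$, with $c_s>0$. We write $NW=-c_s\lim_{y\to0}y^\beta\partial_yW$, so that $N\mathcal E_sv=P_0v$.

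The kernel of $\mathcal E_t$ has finite moments of all orders below $2t$, so $\mathcal E_t$ preserves $C^{0,t}$ regularity. Also $P_0$ maps $C_c^{1,s}$ into $C^{0,1-s}$. Hence for $v\in C_c^{1,s}$,

$$\nabla_xW\in C^{0,s}\quad\text{and}\quad y^\beta\partial_yW\in C^{0,1-s}\quad\text{up to }y=0.\tag{5}$$

**(F5) The thin obstacle problem.** Let $W$ satisfy (4) and (5) in a half-ball. Suppose that on $y=0$,
$$W\ge0,\qquad NW\ge0,\qquad W\cdot NW=0.$$
At a point $p$ of the free boundary $\partial\{W(\cdot,0)>0\}$, the frequency is either $1+s$ or at least $2$. In the second case $W(x,0)=O(|x-p|^{2-\varepsilon})$ for every $\varepsilon>0$ [CSS]. In the first case the free boundary is real analytic near $p$ [KRS, Theorem 1].

**(F6) Gel'fand's problem** [BK, KKL]. Let $g_j,V_j$ be as in Theorem B. If the classical Dirichlet-to-Neumann maps of $-\Delta_{g_j}+V_j+\lambda$ on $\Omega$ agree for all $\lambda>0$, then the conclusion of Theorem B holds. Indeed, these maps are meromorphic in $\lambda$, and their poles and residues give the boundary spectral data.

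## 3. Proof of Theorem C

We first note how to remove an analytic right-hand side. If $a$ is analytic near $p$, put

$$\mathcal A[a](x,y)=-\frac1{2sc_s}\sum_{j\ge0}\frac{y^{2s+2j}\,(-\Delta)^ja(x)}{4^j\,j!\,(1+s)(2+s)\cdots(j+s)}.$$

Since $|\Delta^ja|\le C^{j+1}(2j)!$, this is $y^{2s}$ times an analytic function of $(x,y^2)$ near $(p,0)$. The identity
$$(\partial_y^2+\beta y^{-1}\partial_y)\,y^{2s+2j}=4j(j+s)\,y^{2s+2j-2}$$
shows that $\mathcal A[a]$ solves (4). It satisfies (5), it vanishes on $y=0$, and $N\mathcal A[a]=a$.

### Step 1. The function $w/d^s$ vanishes to infinite order on $\Gamma$.

This function is smooth up to $\Gamma$ by (F2). Suppose that it does not vanish to infinite order. After a rotation, there is then a ball $B\subset U$ in which
$$\Omega=\{\rho>0\},\qquad \rho=x_n-\varphi(x'),\qquad w=\rho_+^s\,h,$$
where $h$ is smooth and some $\partial_n^kh$ is not identically zero on $\Gamma\cap B$. Take the least such $k$. Since $\gamma w=0$, we have $k\ge1$.

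By Taylor's formula, $w=\rho_+^{s+k}h_0$ with $h_0$ smooth and $h_0(p)\neq0$ at some $p\in\Gamma\cap B$. Therefore
$$\partial_n^{k-1}w=\rho_+^{1+s}h_1\ \text{ in }B,\qquad h_1\text{ smooth},\quad h_1(p)\ne0.$$
Changing the signs of $w$ and $a$ if necessary, assume $h_1(p)>0$. Replace $B$ by a small ball centred at $p$ on which

$$h_1>0\quad\text{and}\quad\partial_n(\rho_+^{1+s}h_1)\ge c\,\rho_+^s,\qquad c>0.\tag{6}$$

Choose $0\le\chi\in C_c^\infty(B)$ equal to $1$ on a ball $B'$ centred at $p$, and set $v=\chi\,\partial_n^{k-1}w$. Then $v\ge0$ and $v\in C_c^{1,s}(\mathbb R^n)$.

Because $P_0$ commutes with derivatives, $P_0v=a_1$ in $\Omega\cap B'$, where
$$a_1=\partial_n^{k-1}a-P_0\big((1-\chi)\partial_n^{k-1}w\big).$$
By (F3), $a_1$ is analytic in all of $B'$. Thus $\mu=P_0v-a_1$ is continuous in $B'$ and vanishes on $\overline\Omega\cap B'$.

We claim that $\mu\ge0$ near $p$. Let $x\in\Omega_e$ be near $p$, at distance $\delta$ from $\Omega$. Then
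$$\partial_n\mu(x)=-c_{n,s}\int\frac{\partial_nv(z)}{|x-z|^{n+2s}}\,dz-\partial_na_1(x).$$
The last term and the integral over $\mathbb R^n\setminus B'$ are bounded. On $B'$ the integrand is nonnegative by (6). Moreover, $\Omega\cap B_{4\delta}(x)$ contains a ball of radius $\delta$ on which $\partial_nv\ge c\delta^s$. Hence
$$\partial_n\mu(x)\le-c\,\delta^{-s}+C,$$
which is negative for small $\delta$. So along vertical lines in $\{\rho<0\}$, the function $\mu$ decreases to its boundary value $0$. This proves the claim.

Now set $W=\mathcal E_sv-\mathcal A[a_1]$. Near $(p,0)$ it satisfies (4) and (5), and on $y=0$ we have
$$W=v\ge0,\qquad NW=\mu\ge0,\qquad v\mu=0.$$
So $W$ solves the thin obstacle problem, and its free boundary near $p$ is $\Gamma$. Since $v(p+te_n)\sim h_1(p)t^{1+s}$ as $t\downarrow0$, the frequency at $p$ is $1+s$. By (F5), $\Gamma$ is analytic near $p$. This contradicts (H).

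### Step 2. The function $w$ vanishes near $\Gamma$.

By Step 1, $w$ is smooth across $\Gamma$. Fix a point of $\Gamma$ and take it as the origin. Choose $\chi\in C_c^\infty(U)$ equal to $1$ near $0$, and put $v=\chi w\in C_c^\infty(\mathbb R^n)$.

As before, $P_0v=a_1$ in $\Omega$ near $0$, with $a_1$ analytic in a full neighbourhood of $0$. Set $\mu=P_0v-a_1$ and $W=\mathcal E_sv-\mathcal A[a_1]$.

The smooth functions $v$ and $\mu$ vanish on opposite sides of $\Gamma$. So both vanish to infinite order at $0$, and near $0$,

$$\mu v=0,\qquad \mu\nabla v=0.\tag{7}$$

By (F4), all the functions $\partial_x^\alpha W$ and $y^\beta\partial_y\partial_x^\alpha W$ are continuous up to $y=0$. Integrating (4) twice in $y$ gives
$$W(x,y)=v(x)-\frac{y^{2s}}{2sc_s}\mu(x)-\int_0^yt^{-\beta}\int_0^t\tau^\beta\,\Delta_xW(x,\tau)\,d\tau\,dt.$$
Iterate this $m$ times. Then $W$ is a finite linear combination of the functions $y^{2j}\Delta^jv$ and $y^{2s+2j}\Delta^j\mu$, plus $O(y^{2m})$. Writing $X=(x,y)$, we conclude that

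$$W(X)=O(|X|^m)\quad\text{for every }m.\tag{8}$$

We finish with Almgren's frequency, in the weighted form of [CS]. On upper half-spheres and half-balls of small radius $r$, set
$$I=\int_{S_r^+}y^\beta W^2,\qquad E=\int_{B_r^+}y^\beta|\nabla W|^2,\qquad J=\int_{S_r^+}y^\beta(\partial_rW)^2.$$
Equation (4) gives
$$\operatorname{div}(y^\beta W\nabla W)=y^\beta|\nabla W|^2,$$
$$\operatorname{div}\Big(y^\beta\big(|\nabla W|^2X-2(X\cdot\nabla W)\nabla W\big)\Big)=(n+\beta-1)\,y^\beta|\nabla W|^2.$$

Integrate these identities over $B_r^+\cap\{y>\varepsilon\}$ and let $\varepsilon\to0$. On $y=\varepsilon$ we have $\varepsilon^{1+\beta}|\nabla W|^2=O(\varepsilon^{1+\beta}+\varepsilon^{1-\beta})\to0$. The remaining flat boundary terms tend to multiples of $\int\mu v$ and $\int\mu\,x\cdot\nabla v$, which vanish by (7). Hence
$$E=\int_{S_r^+}y^\beta W\partial_rW,\qquad E'=\frac{n+\beta-1}{r}E+2J,\qquad I'=\frac{n+\beta}{r}I+2E.$$
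Where $I>0$, the Cauchy–Schwarz inequality now gives
$$(rE/I)'=2r\,(IJ-E^2)/I^2\ge0.$$

Suppose that $I(r_0)>0$ for some small $r_0$. Then $(\log I)'\le M/r$ for $r\le r_0$, as long as $I$ stays positive. Thus $I$ does stay positive, and $I(r)\ge I(r_0)(r/r_0)^M$. This contradicts (8).

Therefore $W=0$ near the origin, and so $w=0$ there. By (F3), $P_0w$ is analytic near the origin. It equals $a$ on one side of $\Gamma$, hence on both. If $a=0$, then (F3) gives $w\equiv0$. ∎

## 4. The boundary map and reciprocity

We may shrink $U$, without changing $\Gamma$, so that it avoids any given compact subset of $\Omega$. Define
$$\mathcal X=\widetilde H^s(\Omega)+\{u_f^0:f\in C_c^\infty(\Gamma)\}.$$
Let $\mathcal Y$ consist of those $F\in H^{-s}(\Omega)$ that agree on $\Omega\cap U$ with a function analytic in $U$.

Let $u\in u_f^0+\widetilde H^s(\Omega)$, and take $\eta\in C_c^\infty(U)$ equal to $1$ near $\operatorname{supp}f$. Then $(1-\eta)u_f^0\in d^sC^\infty(\overline\Omega)$, so $(1-\eta)u\in\widetilde H^s(\Omega)$. We can therefore pair $\mathcal Y$ with $\mathcal X$ by
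$$\langle F,u\rangle=\int_\Omega\eta Fu+\langle F,(1-\eta)u\rangle.$$
This does not depend on $\eta$. Formula (3) extends to

$$\langle F,u_f^0\rangle=\kappa\int_\Gamma f\,\gamma G_0F,\qquad F\in\mathcal Y,\quad f\in C_c^\infty(\Gamma).\tag{9}$$

Indeed, (3) applies directly to $\eta F$. For $(1-\eta)F$, approximate $F$ in $H^{-s}(\Omega)$ by smooth functions. We may pass to the limit because, by (F2) and the closed graph theorem, $F\mapsto G_0((1-\eta)F)/d^s$ is continuous into the continuous functions on a compact neighbourhood of $\operatorname{supp}f$ in $\overline\Omega$.

Call $P=P_0+Q$ *admissible* if:

- $Q:\mathcal X\to\mathcal Y$ is linear;
- $\langle Qu,v\rangle=\langle Qv,u\rangle$ for $u\in\mathcal X$ and $v\in\widetilde H^s(\Omega)$;
- $P:\widetilde H^s(\Omega)\to H^{-s}(\Omega)$ has an inverse $G$.

For admissible $P$ and $f\in C_c^\infty(\Gamma)$, the unique solution of (2) in $u_f^0+\widetilde H^s(\Omega)$ is
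$$u_f=u_f^0-GQu_f^0.$$
Since $P_0(u_f-u_f^0)=-Qu_f\in\mathcal Y$, (F2) shows that $d^{1-s}u_f$ is smooth up to $\Gamma$. Thus $\Lambda_Pf$ is defined on $\Gamma$. For two admissible operators, $u_{1,f}-u_{2,f}$ belongs to $\widetilde H^s(\Omega)$, and

$$\Lambda_{P_1}f-\Lambda_{P_2}f=\gamma(u_{1,f}-u_{2,f}).\tag{10}$$

**Lemma 1.** If $P$ is admissible, $F\in\mathcal Y$ and $f\in C_c^\infty(\Gamma)$, then
$$\langle F,u_f\rangle=\kappa\int_\Gamma f\,\gamma GF.$$

*Proof.* Put $w=GF$, so that $P_0w=F-Qw\in\mathcal Y$. By (9) and symmetry,
$$\kappa\int_\Gamma f\,\gamma w=\langle F,u_f^0\rangle-\langle Qu_f^0,w\rangle=\langle F,u_f^0\rangle+\langle P(u_f-u_f^0),w\rangle=\langle F,u_f\rangle.\qquad∎$$

## 5. Proof of Theorem A

Arrange that $U$ avoids the supports of $b_1$ and $b_2$. We first check that $P_j$ is admissible.

For functions vanishing outside $\Omega$ we have $Du=(-\Delta)^{\sigma/2}u-mu$ in $\Omega$, where
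$$m(x)=c_{n,\sigma/2}\int_{\Omega_e}|x-z|^{-n-\sigma}\,dz$$
is smooth in $\Omega$. Since $\mathcal X\subset L^1\cap H^s_{\rm loc}(\Omega)$, the operator $D$ maps $\mathcal X$ into $L^2_{\rm loc}(\Omega)$. If $H\in L^2$ has compact support in $\Omega\setminus U$, then $DH\in\mathcal Y$ by (F3), and $\langle DH,u\rangle=\int H\,Du$ for $u\in\mathcal X$. This handles $Db_jD$.

By symmetry, $K_j(\eta v)=0$ for $\eta\in C_c^\infty(U)$ and $v\in\widetilde H^s(\Omega)$. So $K_ju:=K_j((1-\eta)u)$, with $\eta$ as in Section 4, extends $K_j$ symmetrically to $\mathcal X$.

In the next two lemmas, $H\in L^2$ has compact support in $\Omega\setminus U$, and $F\in H^{-s}(\Omega)$ vanishes in $\Omega\cap U$.

**Lemma 2.** Let $w\in\widetilde H^s(\Omega)$ satisfy $P_0w+DH+F=0$ in $\Omega$. If $\gamma w$ vanishes on a nonempty open part of $\Gamma$, then $w$, $H$ and $F$ are all zero.

*Proof.* Apply Theorem C on a smaller $U$, with $a=-(-\Delta)^{\sigma/2}H$. It shows that $P_0w+(-\Delta)^{\sigma/2}H=0$ near a boundary point. By analyticity, this holds throughout the connected set $\Omega_e$.

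We separate the two terms by an elementary case of the entanglement principle (compare [FKU1]). For $|\omega|=1$ and large $r$, Taylor expansion of the kernels gives convergent series
$$P_0w(r\omega)=\sum_{j\ge0}r^{-n-2s-j}\alpha_j(\omega),\qquad(-\Delta)^{\sigma/2}H(r\omega)=\sum_{j\ge0}r^{-n-\sigma-j}\alpha'_j(\omega),$$
where $\alpha_j$ and $\alpha_j'$ have parity $(-1)^j$. Since $0<2s-\sigma<2$, no term of the first series has both the same degree and the same parity as a term of the second. So each series vanishes. By (F3), $w=0$ and $H=0$. The equation then gives $F=0$. ∎

**Lemma 3 (Runge approximation from the boundary).** Let $P=P_0+DbD+K$ be as in Theorem A. If $\langle DH+F,u_f\rangle=0$ for all $f\in C_c^\infty(\Gamma_1)$, then $H=0$ and $F=0$. In particular, the restrictions of these solutions $u_f$ are dense in $L^2(\Omega\setminus U)$.

*Proof.* Let $w=G(DH+F)$. By Lemma 1, $\gamma w=0$ on $\Gamma_1$. Also
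$$P_0w+D(bDw-H)+(Kw-F)=0\quad\text{in }\Omega.$$
Lemma 2 gives $w=0$, $bDw-H=0$ and $Kw-F=0$. Hence $H=0$ and $F=0$. ∎

Now suppose that $\Lambda_{P_1}f=\Lambda_{P_2}f$ on $\Gamma_2$ for some $f$. By (10), Lemma 2 applies to
$$w=u_{1,f}-u_{2,f},\qquad H=b_1Du_{1,f}-b_2Du_{2,f},\qquad F=K_1u_{1,f}-K_2u_{2,f}.$$
So the two solutions coincide. Calling them $u_f$, we obtain

$$(b_1-b_2)Du_f=0,\qquad(K_1-K_2)u_f=0.\tag{11}$$

*Part 1.* Here (11) holds for all $f\in C_c^\infty(\Gamma_1)$. Lemma 3 with $H=b_1-b_2$ and $F=0$ gives $b_1=b_2$.

For $\phi\in\widetilde H^s(\Omega)$, symmetry and (11) give $\langle(K_1-K_2)\phi,u_f\rangle=0$. Lemma 3 with $H=0$ and $F=(K_1-K_2)\phi$ gives $K_1\phi=K_2\phi$.

*Part 2.* By (11), $u_f=0$ almost everywhere on $Z=\{q_1\ne q_2\}$.

Suppose that $q_1-q_2$ is continuous. Then $Z$ is open, and $u_f=P_0u_f=0$ on $Z$. Since $f\neq0$ we have $u_f\not\equiv0$, so $Z$ is empty by (F3).

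Suppose instead that $q_1\ge0$ and $f\ge0$. Let $w=G_1\mathbf 1_Z$, where $G_1$ inverts $P_1$. The maximum principle gives $w\ge0$, and Lemma 1 gives
$$\kappa\int_\Gamma f\,\gamma w=\int_Zu_f=0.$$
Thus $\gamma w=0$ on the nonempty open set $\{f>0\}$. Lemma 2 with $H=0$ and $F=q_1w-\mathbf 1_Z$ yields $w=0$ and $|Z|=0$. ∎

## 6. Proof of Theorem B

Let $S=\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)\ge\delta\}$ and $O=\mathbb R^n\setminus S$. For small $\delta$, both $O$ and $O\cap\Omega$ are connected, and $A_j=-\Delta_{g_j}+V_j$ equals $-\Delta$ on $O$. Arrange that $U\subset O$.

Drop the index $j$ for the moment. The operator $A$ is nonnegative, self-adjoint and injective on $L^2(\mathbb R^n,dV_g)$. Powers of $1+A$ define the usual Sobolev norms. Hence $A^\theta:H^r\to H^{r-2\theta}$ is bounded for $\theta\ge0$, and $e^{-tA}$ is bounded on $H^r$ uniformly in $t\ge0$. Put
$$P=(\det g)^{1/2}A^s,\qquad Q=P-P_0.$$
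Then $P$ is symmetric for Lebesgue measure, and problem (2) is the same for $P$ as for $A^s$.

**Lemma 4.** Let $u\in H^r(\mathbb R^n)$ with $r\in\mathbb R$, and put $h(t)=e^{-tA}u-e^{t\Delta}u$. Every point of $O$ has a complex neighbourhood on which $h(t,\cdot)$ is holomorphic and

$$|h(t,\cdot)|\le Ce^{-c/t}\|u\|_{H^r},\qquad t>0.\tag{12}$$

Consequently $Qu$ is analytic in $O$, and $P$ is admissible.

*Proof.* The function $h$ is bounded in $H^r$, vanishes at $t=0$, and solves the Euclidean heat equation in $O$. Take $\zeta\in C_c^\infty(O)$ equal to $1$ near the given point, and let $t_0=\max(0,t-1)$. Duhamel's formula gives
$$\zeta h(t)=e^{(t-t_0)\Delta}\zeta h(t_0)-\int_{t_0}^te^{(t-\tau)\Delta}[\Delta,\zeta]h(\tau)\,d\tau.$$

The first term is zero for $t\le1$. For $t\ge1$ it is entire and locally bounded, uniformly in $t$.

The commutator is supported at a positive distance from the point. For $x$ in a small complex neighbourhood of the point, the Gaussian kernel is holomorphic in $x$. The kernel and each of its derivatives are $O(e^{-c/(t-\tau)})$ near the support of the commutator. This proves (12).

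For $0<\theta<1$ we have

$$A^\theta u-(-\Delta)^\theta u=C_\theta\int_0^\infty h(t)\,t^{-1-\theta}\,dt,\qquad C_\theta\ne0.\tag{13}$$

So $Qu$ is analytic in $O$, with local bounds in terms of $\|u\|_{H^r}$.

Since $A^s$ is pseudolocal, $Qu_f^0$ is also smooth in $\Omega$, and hence smooth everywhere. Thus $Q$ maps $\mathcal X$ into $\mathcal Y$. The symmetry condition holds for $v\in C_c^\infty(\Omega)$, and the local bounds extend it to $v\in\widetilde H^s(\Omega)$.

Finally, $\langle Pv,v\rangle+\|v\|_{L^2}^2\asymp\|v\|_{H^s}^2$, and $\langle Pv,v\rangle>0$ for $v\neq0$. The Fredholm alternative gives invertibility. ∎

**Lemma 5.** Let $v_1,v_2\in H^r(\mathbb R^n)$, for some $r\in\mathbb R$, satisfy $P_jv_j=0$ in $\Omega$. Suppose that $w=v_1-v_2$ lies in $\widetilde H^s(\Omega)$, and that $\gamma w$ vanishes on a nonempty open part of $\Gamma$. Then
$$v_1=v_2\ \text{ in }O,\qquad P_1v_1=P_2v_2\ \text{ in }\mathbb R^n.$$

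*Proof.* Put $a=Q_2v_2-Q_1v_1$, which is analytic in $O$. Then $P_0w=a$ in $\Omega$. By Theorem C, $w$ vanishes near a boundary point. By (F3), $w$ is analytic in the connected set $O\cap\Omega$. Hence $w=0$ in $O$.

It follows that $P_1v_1-P_2v_2=P_0w-a$ is analytic in $O$. It vanishes in $\Omega$, so it vanishes in $\Omega\cup O=\mathbb R^n$. ∎

We now prove the theorem in three steps.

**Step 1: from boundary data to fractional powers.** By (10) and Lemma 5,

$$P_1u_{1,f}=P_2u_{2,f}\ \text{ in }\mathbb R^n,\qquad f\in C_c^\infty(\Gamma_1).\tag{14}$$

Let $\psi\in C_c^\infty(\Omega_e)$ and $v_1=A_1^{1-s}\psi$. Then $v_1$ lies in every $H^r$, and $P_1v_1=-\Delta\psi$ vanishes in $\Omega$. Therefore
$$F:=P_2v_1|_\Omega=(Q_2-Q_1)v_1|_\Omega\in\mathcal Y.$$
Set $v_2=v_1-G_2F$, so that $P_2v_2=0$ in $\Omega$. For $f\in C_c^\infty(\Gamma_1)$, Lemma 1 and (14) give
$$\kappa\int_\Gamma f\,\gamma(v_1-v_2)=\langle v_1,P_2u_{2,f}\rangle=\langle v_1,P_1u_{1,f}\rangle=\langle-\Delta\psi,u_{1,f}\rangle=0.$$
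So $\gamma(v_1-v_2)=0$ on $\Gamma_1$.

A second use of Lemma 5 gives $v_1=v_2$ in $O$ and $P_2v_2=-\Delta\psi$ in $\mathbb R^n$. The latter says $A_2^sv_2=A_2\psi$, so $v_2=A_2^{1-s}\psi$ by injectivity. We have shown

$$A_1^{1-s}\psi=A_2^{1-s}\psi\ \text{ in }O,\qquad\psi\in C_c^\infty(\Omega_e).\tag{15}$$

**Step 2: heat semigroups.** We use the moment argument of [FGKU]. Let $k(t)=e^{-tA_1}\psi-e^{-tA_2}\psi$. By (13) and (15),
$$\int_0^\infty k(t,x)\,t^{s-2}\,dt=0,\qquad x\in O.$$
Apply $\Delta_x^m$, use $\Delta_x^mk=\partial_t^mk$, and integrate by parts. The boundary terms vanish by (12) and Cauchy's estimates. With $\tau=1/t$ we obtain
$$\int_0^\infty k(1/\tau,x)\,\tau^{-s}\,\tau^m\,d\tau=0,\qquad m=0,1,2,\dots$$

By (12), the function $k(1/\tau,x)\tau^{-s}$ is integrable and decays exponentially. Its Fourier transform is thus holomorphic in a strip and vanishes to infinite order at $0$. Hence $k=0$ on $(0,\infty)\times O$.

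Taking Laplace transforms in $t$ and using density, we get

$$(A_1+\lambda)^{-1}\psi=(A_2+\lambda)^{-1}\psi\ \text{ in }O,\qquad\psi\in L^2(\Omega_e),\quad\lambda>0.\tag{16}$$

**Step 3: local Cauchy data.** Let $z_1\in C^\infty(\overline\Omega)$ solve $(A_1+\lambda)z_1=0$ with arbitrary smooth boundary values. Extend it to a function in $C_c^\infty(\mathbb R^n)$, and set
$$\psi=(A_1+\lambda)z_1\in L^2(\Omega_e),\qquad z_2=(A_2+\lambda)^{-1}\psi.$$
Then $(A_2+\lambda)z_2=0$ in $\Omega$, and $z_2=z_1$ near $\partial\Omega$ by (16). So the classical Dirichlet-to-Neumann maps agree for every $\lambda>0$, and (F6) provides $\Phi$.

If $g_1=g_2$, then $\Phi$ is an isometry fixing the boundary pointwise, and hence the identity. ∎

## 7. The hypotheses cannot be dropped

**The ball.** Let $\Omega$ be the unit ball and $\Gamma=\partial\Omega$. Every $u_f^0$ is $(1-|x|^2)^{s-1}$ times a harmonic function [A, Gh]. Take $0\ne\psi\in C_c^\infty(\Omega)$, and put
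$$F=(1-|x|^2)^{1-s}\Delta\psi,\qquad w=G_0F\neq0.$$
Then $\int Fu_f^0=0$ for every $f$. This has three consequences.

- By (3), $\gamma w=0$, while $P_0w=0$ in $\Omega$ near the boundary. So Theorem C fails.
- The nonzero operator $K=\langle F,\cdot\rangle F$ annihilates every $u_f^0$. Hence $\Lambda_{P_0+K}=\Lambda_{P_0}$, and Theorem A(1) fails.
- Take $f=1$ and small $\varepsilon\ne0$. Then $u=u_f^0+\varepsilon w$ solves $(P_0+q)u=0$ with $q=-\varepsilon F/u\in C_c^\infty(\Omega)\setminus\{0\}$. It has the same Cauchy data as $u_f^0$. So Theorem A(2) fails.

**The potential near the patch.** In any smooth domain, take $f=1$, so that $u_f^0\ge cd^{s-1}$. Let $0\ne w\in C_c^\infty(\Omega)$ and $u=u_f^0+\varepsilon w$ with $\varepsilon\neq0$ small. Then $q=-\varepsilon P_0w/u$ is a nonzero bounded continuous potential, and $(P_0+q)u=0$ in $\Omega$. But $u=u_f^0$ near $\partial\Omega$. So one measurement does not in general determine a potential that is unknown near the measurement patch.
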